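\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red!60!black,citecolor=green!50!black]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\threedots}[1]{\mathord{\tikz[x=.55ex,y=.55ex]{%
  \fill (90:1) circle (.35);\fill (210:1) circle (.35);%
  \fill (330:1) circle (.35);#1}}}
\newcommand{\vvv}{\threedots{}}
\newcommand{\ev}{\threedots{\draw (210:1)--(330:1);}}
\newcommand{\ee}{\threedots{\draw (210:1)--(90:1)--(330:1);}}
\newcommand{\cF}{\mathcal F}
\newcommand{\ccP}{\mathscr P}
\newcommand{\bbS}{\mathbb S}
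\newcommand{\bx}{\mathbf x}
\let\phi=\varphi
\let\eps=\varepsilon

\title[Lagrangians are uniform Tur\'an densities]{A short proof that Lagrangians are uniform Tur\'an densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
King, Sales, and Sch\"ulke proved that the Lagrangian of every palette is the uniform Tur\'an density of a family of $3$-graphs, and that the same holds for two stronger notions of density. In particular, the set of uniform Tur\'an densities contains all Lagrangians of $3$-graphs and is not well-ordered. Their argument rests on Szemer\'edi's regularity lemma. We give a short proof which replaces that lemma by a single extremal choice and treats the three notions at once. It quotes only Ramsey's theorem and Hoeffding's inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The problem of determining how dense a hypergraph can be without containing a given configuration goes back to Tur\'an~\cite{T}. For a family $\cF$ of $3$-uniform hypergraphs (or $3$-graphs), the Tur\'an density $\pi(\cF)$ is the limit of the largest edge density of an $\cF$-free $3$-graph on $n$ vertices. Write $\Pi^{(3)}_\infty$ for the set of these numbers, where infinite families are allowed. Erd\H os conjectured that this set is well-ordered, and Frankl and R\"odl~\cite{FR} showed that it is not.

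Erd\H os and S\'os~\cite{ES} proposed a variant in which the host has to be dense on all large vertex sets. A $3$-graph on $n$ vertices is \emph{uniformly $(d,\eta)$-dense} if every vertex set $U$ spans at least $d\binom{|U|}3-\eta n^3$ edges. The \emph{uniform Tur\'an density} $\pi_{\vvv}(\cF)$ is the supremum of those $d\in[0,1]$ for which, for every $\eta>0$, there are arbitrarily large $\cF$-free uniformly $(d,\eta)$-dense $3$-graphs. It equals $1/4$ for $K_4^{(3)-}$~\cite{GKV,RRS} and, as was shown recently, $1/2$ for $K_4^{(3)}$~\cite{B,KKLLSW}. Further background can be found in Reiher's survey~\cite{R}.

Let $\Pi^{(3)}_{\vvv,\infty}$ be the set of uniform Tur\'an densities of families. King, Sales, and Sch\"ulke~\cite{KSS} established the following counterpart of the result of Frankl and R\"odl.

\begin{theorem}[\cite{KSS}]\label{thm:nonjump}
There is an infinite strictly decreasing sequence in $\Pi^{(3)}_{\vvv,\infty}$.
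\end{theorem}

They obtained it from a statement about Lagrangians. For a finite nonempty set $\Phi$, let $\bbS_\Phi$ be the simplex of all $\bx\in[0,1]^\Phi$ with $\sum_a x_a=1$, whose elements we call \emph{weightings}. The \emph{Lagrangian} of a $3$-graph $F=(V,E)$ is
\[
\Lambda_F=\max_{\bx\in\bbS_V}\;6\sum_{abc\in E}x_ax_bx_c\,.
\]

\begin{theorem}[\cite{KSS}]\label{thm:short}
If $F$ is a $3$-graph and $t\in\{1,\dots,6\}$, then $\frac t6\Lambda_F\in\Pi^{(3)}_{\vvv,\infty}$.
\end{theorem}

This in turn is a special case of the general theorem of~\cite{KSS}, stated below as Theorem~\ref{thm:main}. It realises the Lagrangian of every palette, both for $\pi_{\vvv}$ and for two variants $\pi_{\ev}$ and~$\pi_{\ee}$. The purpose of this note is to give a simpler proof of the general theorem.

The proof in~\cite{KSS} applies a multicolour version of Szemer\'edi's regularity lemma, forms an auxiliary $3$-graph of well-behaved triples of classes, and finds a clique in it by a Tur\'an-type argument. Ramsey's theorem then yields three classes with nearly the same distribution of colours between any two. The three densities are handled separately, two of them with the help of a further lemma on colours of small weight.

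For $\pi_{\vvv}$ there are two other routes. King, Piga, Sales, and Sch\"ulke~\cite{KPSS} proved the stronger statement that a finite family suffices, which we do not reprove. Li and Liu~\cite[Section~2]{LL} deduce the statement for infinite families in a few lines from two substantial results. One is the palette characterisation of $\pi_{\vvv}$ due to Lamaison~\cite{L} and Lin, Sun, Wang, and Zhou~\cite{LSWZ}, which relies on hypergraph regularity. The other is the palette separation theorem of~\cite{KKLT,KPSS}.

We keep the forbidden family and the Ramsey step of~\cite{KSS}, and make two changes. First, we do not partition the vertex set. We take one subset from each of several intervals so as to maximise
\[
(\text{sum of the squared colour densities})+\eps^2\ln(\text{product of the sizes})\,.
\]
A one-line variance computation shows that \emph{all} pairs of these sets are regular, so no exceptional pairs or triples have to be removed. Second, we describe the three Lagrangians by one system of polynomial inequalities. These survive passing to a limit, which disposes of both the case distinction and the colours of small weight.

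The ingredients of the first change have precedents. Finding a regular pair by maximising a function of density and size is Koml\'os's method of graph functionals (see~\cite{C}), and the sum of squared densities is Szemer\'edi's index. Products of pairwise regular sets appear in the cylinder lemma of Duke, Lefmann, and R\"odl~\cite{DLR}, which Conlon and Fox~\cite{CF} combined with Ramsey's theorem to find a regular subset of a graph. Our Lemma~\ref{lem:key} is a statement of this known kind. What we contribute is its direct proof and the short route from it to the theorem.

Section~\ref{sec:prelim} introduces the three notions of density and a counting lemma. In Section~\ref{sec:palettes} we define palette Lagrangians, state Theorem~\ref{thm:main}, and prove the lower bound in it. Theorems~\ref{thm:short} and~\ref{thm:nonjump} are deduced in Section~\ref{sec:deduce}, and the upper bound is proved in Section~\ref{sec:proof}. Section~\ref{sec:remarks} contains some concluding remarks.

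\section{Preliminaries}\label{sec:prelim}

Let $H=(V,E)$ be a $3$-graph. For $T\subseteq V^3$, let $e(T)$ be the number of $(u,v,w)\in T$ with $uvw\in E$. Given $X,Y,Z\subseteq V$ and $P,Q\subseteq V^2$, we call
\[
X\times Y\times Z\,,\qquad X\times P\,,\qquad \{(u,v,w):(u,v)\in P,\ (v,w)\in Q\}
\]
a \emph{$\vvv$-test}, a \emph{$\ev$-test}, and a \emph{$\ee$-test}, respectively. Permuting the three coordinates changes neither $|T|$ nor $e(T)$, so we use the same names for the permuted sets.

Throughout, $\star\in\{\vvv,\ev,\ee\}$, and $k_\star\in\{0,1,2\}$ is the number of lines in the symbol $\star$. Thus a $\star$-test is a set of triples defined by conditions on single entries and on $k_\star$ of the three pairs of entries. We call these pairs \emph{tested} and the others \emph{untested}.

\begin{dfn}\label{dfn:dense}
A $3$-graph $H=(V,E)$ is \emph{$(d,\eta,\star)$-dense} if $e(T)\ge d|T|-\eta|V|^3$ for every $\star$-test $T$. We let $\pi_\star(\cF)$ be the supremum of those $d\in[0,1]$ for which, for every $\eta>0$, there are arbitrarily large $\cF$-free $(d,\eta,\star)$-dense $3$-graphs. The set of all values $\pi_\star(\cF)$ is denoted by $\Pi^{(3)}_{\star,\infty}$.
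\end{dfn}

\begin{remark}
For $\star=\vvv$ this is known to agree with the definition in Section~\ref{sec:intro}, see~\cite{R}. Remark~\ref{rem:oneset} verifies the agreement directly for the families we use.

In~\cite{KSS} the sets $P$ and $Q$ consist of unordered pairs, and our proof covers this convention as well. The lower bound is proved for all tests above. The upper bound only uses pairs running between two of three disjoint sets, where orientation plays no role.
\end{remark}

Now consider a colouring $\phi\colon[n]^{(2)}\to\Phi$ of the pairs of $[n]=\{1,\dots,n\}$. Set $\chi_a(uv)=1$ if $\phi(uv)=a$, and $\chi_a(uv)=0$ otherwise. For $X,Y\subseteq[n]$, we write $X<Y$ if every element of $X$ is smaller than every element of $Y$.

\begin{dfn}
Let $\bx\in\bbS_\Phi$ and $\delta>0$. A pair $(X,Y)$ of (not necessarily disjoint) subsets of $[n]$ is \emph{$(\bx,\delta)$-regular} if, for all $a\in\Phi$, $A\subseteq X$, and $B\subseteq Y$,
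\begin{equation}\label{eq:reg}
\Bigg|\sum_{\substack{u\in A,\ v\in B\\ u<v}}\big(\chi_a(uv)-x_a\big)\Bigg|\le\delta|X||Y|\,.
\end{equation}
\end{dfn}

The following standard telescoping argument (compare~\cite{Lo}) serves for both bounds.

\begin{lemma}\label{lem:count}
Let $(X,Y)$, $(Y,Z)$, and $(X,Z)$ be $(\bx,\delta)$-regular, let $T\subseteq X\times Y\times Z$ be a test, and let $a,b,c\in\Phi$. In the sum
\[
\sum_{\substack{(u,v,w)\in T\\ u<v<w}}\chi_a(uv)\,\chi_b(vw)\,\chi_c(uw)\,,
\]
replace the factor of each untested pair by $x_a$, $x_b$, or $x_c$, respectively. Then the value changes by at most $3\delta|X||Y||Z|$.
\end{lemma}

\begin{proof}
Replace one factor at a time. Say that the next one is $\chi_a(uv)$, the other cases being the same, and fix $w\in Z$. As $uv$ is untested, membership in $T$ and the inequalities $u<w$ and $v<w$ amount to conditions on $u$ alone and on $v$ alone. Each of the other two factors is either the indicator of such a condition or a constant in $[0,1]$. Hence the change for this $w$ is a constant in $[0,1]$ times a sum as in~\eqref{eq:reg}. Summing over $w$, the replacement costs at most $\delta|X||Y||Z|$.
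\end{proof}

We quote two classical results. Ramsey's theorem~\cite{Ra} says that for all $m$ and $q$ there is an $\ell$ such that every $q$-colouring of $[\ell]^{(2)}$ is constant on the pairs of some $m$-element set. Hoeffding's inequality~\cite{H} concerns a sum $S$ of at most $M$ independent random variables, each of mean zero and with values in an interval of length one. It states that $\mathbb P(|S|\ge s)\le2\exp(-2s^2/M)$ for all $s>0$.

\section{Palette Lagrangians}\label{sec:palettes}

A \emph{palette} is a set $\ccP\subseteq\Phi^3$, where $\Phi$ is a finite nonempty set of \emph{colours}. We always write $r=|\Phi|$. For $\bx\in\bbS_\Phi$ and $W\subseteq\Phi^3$, put
\[
\bx(W)=\sum_{(a,b,c)\in W}x_ax_bx_c\,.
\]

\begin{dfn}
A \emph{$\star$-slice} is a subset of $\Phi^3$ obtained by prescribing the colours in $k_\star$ of the three positions. With $W$ ranging over the $\star$-slices, set
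\[
\lambda^\star_\ccP(\bx)=\min_{W:\ \bx(W)>0}\frac{\bx(W\cap\ccP)}{\bx(W)}
\qquad\text{and}\qquad
\Lambda^\star_\ccP=\max_{\bx\in\bbS_\Phi}\lambda^\star_\ccP(\bx)\,.
\]
We call $\Lambda^\star_\ccP$ the \emph{$\star$-Lagrangian} of $\ccP$.
\end{dfn}

These are the Lagrangians of~\cite{KSS}. Indeed, the only $\vvv$-slice is $\Phi^3$, so $\lambda^{\vvv}_\ccP(\bx)=\bx(\ccP)$. For $\ev$, the ratios are the weighted degrees, such as $\sum_{b,c:(a,b,c)\in\ccP}x_bx_c$, of the colours $a$ with $x_a>0$. For $\ee$, they are the weighted codegrees, such as $\sum_{c:(a,b,c)\in\ccP}x_c$, of the colours $a,b$ with $x_ax_b>0$.

The advantage of this wording is that
\begin{equation}\label{eq:closed}
\lambda^\star_\ccP(\bx)\ge d
\quad\Longleftrightarrow\quad
\bx(W\cap\ccP)\ge d\,\bx(W)\ \text{ for every $\star$-slice }W,
\end{equation}
because slices of weight zero satisfy the inequality trivially. The right-hand side is a closed condition on $\bx$. In particular, $\lambda^\star_\ccP$ is upper semicontinuous and attains its maximum.

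\begin{dfn}
Given $\phi\colon[n]^{(2)}\to\Phi$, the \emph{pattern} of a triple $u<v<w$ is
\[
\big(\phi(uv),\phi(vw),\phi(uw)\big).
\]
A $3$-graph on $n$ vertices \emph{satisfies} $\ccP$ if its vertex set can be identified with $[n]$ in such a way that, for some $\phi$, the pattern of every edge lies in $\ccP$. Let $\cF_\ccP$ be the family of all $3$-graphs that do not satisfy $\ccP$.
\end{dfn}

The property of satisfying $\ccP$ passes to subgraphs, so a $3$-graph is $\cF_\ccP$-free exactly when it satisfies $\ccP$. We can now state the general theorem.

\begin{theorem}[\cite{KSS}]\label{thm:main}
For every palette $\ccP$ and every $\star\in\{\vvv,\ev,\ee\}$, we have $\pi_\star(\cF_\ccP)=\Lambda^\star_\ccP$. In particular, $\Lambda^\star_\ccP\in\Pi^{(3)}_{\star,\infty}$.
\end{theorem}

The lower bound comes from the usual random construction, which goes back to R\"odl~\cite{Ro}. It is quoted as folklore in~\cite{KSS}, and we include a proof for completeness.

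\begin{lemma}\label{lem:lower}
For every $\eta>0$ and all large $n$, some $(\Lambda^\star_\ccP,\eta,\star)$-dense $3$-graph on $n$ vertices satisfies $\ccP$.
\end{lemma}

\begin{proof}
Put $d=\Lambda^\star_\ccP$ and $\delta=\eta/(36r^3)$, and choose $\bx$ with $\lambda^\star_\ccP(\bx)=d$. Colour the pairs of $[n]$ independently according to $\bx$. By Hoeffding's inequality and a union bound, $([n],[n])$ fails to be $(\bx,\delta)$-regular with probability at most $2r4^n\exp(-2\delta^2n^2)$. For large $n$ we may therefore fix a colouring for which it is regular and which uses only colours of positive weight. Let the edges of $H$ be all triples with pattern in $\ccP$.

Let $T$ be a $\star$-test and let $T^<$ be the set of its increasing triples. Then
\[
e(T^<)=\sum_{(u,v,w)\in T^<}\ \sum_{(a,b,c)\in\ccP}\chi_a(uv)\,\chi_b(vw)\,\chi_c(uw)\,.
\]
Replace the factors of the untested pairs as in Lemma~\ref{lem:count}. The inner sum becomes $\bx(W\cap\ccP)/\bx(W)\ge d$, where $W$ is the $\star$-slice prescribing the colours that the tested pairs of $(u,v,w)$ actually have. Hence $e(T^<)\ge d|T^<|-3r^3\delta n^3$.

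Add this inequality over the six tests obtained from $T$ by permuting the coordinates. This accounts exactly once for each triple of $T$ with distinct entries, so for large $n$
\[
e(T)\ge d\big(|T|-3n^2\big)-18r^3\delta n^3\ge d|T|-\eta n^3\,.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm:short} and \ref{thm:nonjump}}\label{sec:deduce}

Both deductions are those of~\cite{KSS}.

\begin{proof}[Proof of Theorem~\ref{thm:short} using Theorem~\ref{thm:main}]
Let $\Phi=V(F)$, and let $\ccP$ contain exactly $t$ of the six orderings of each edge of $F$. Then $\bx(\ccP)=t\sum_{abc\in E(F)}x_ax_bx_c$ for every weighting $\bx$. Consequently, $\frac t6\Lambda_F=\Lambda^{\vvv}_\ccP=\pi_{\vvv}(\cF_\ccP)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonjump} using Theorem~\ref{thm:short}]
By~\cite{FR} there is a sequence $\pi_1>\pi_2>\cdots$ in $\Pi^{(3)}_\infty$. Every element of $\Pi^{(3)}_\infty$ is a limit of Lagrangians of $3$-graphs~\cite{BS,P}, so each interval $(\pi_{2i+1},\pi_{2i-1})$ contains a Lagrangian. These Lagrangians decrease strictly, and they lie in $\Pi^{(3)}_{\vvv,\infty}$ by the case $t=6$ of Theorem~\ref{thm:short}.
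\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The upper bound rests on the following lemma, which finds a few large sets between which an arbitrary colouring looks like the random one above.

\begin{lemma}\label{lem:key}
For all $\Phi$, $\delta>0$, and $m\ge3$, there is a $\gamma>0$ with the following property. For every $n\ge1/\gamma$ and every $\phi\colon[n]^{(2)}\to\Phi$, there are a weighting $\bx$ and sets $X_1<\dots<X_m$ of size at least $\gamma n$ such that $(X_i,X_j)$ is $(\bx,\delta)$-regular for all $i<j$.
\end{lemma}

We begin by deducing the theorem, for which $m=3$ suffices.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:lower} gives $\pi_\star(\cF_\ccP)\ge\Lambda^\star_\ccP$. Conversely, let $d\in[0,1]$ be such that for every $\eta>0$ there are arbitrarily large $(d,\eta,\star)$-dense $3$-graphs satisfying $\ccP$. We have to show that $d\le\Lambda^\star_\ccP$.

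Let $\delta>0$, and take $\gamma$ from Lemma~\ref{lem:key} with $m=3$. Choose a $(d,\delta\gamma^3,\star)$-dense $3$-graph on $[n]$, with $n\ge1/\gamma$, that satisfies $\ccP$ by means of a colouring $\phi$. The lemma provides a weighting $\bx$ and sets $X<Y<Z$. Put $M=|X||Y||Z|\ge\gamma^3n^3$.

For $W\subseteq\Phi^3$, let $T_W$ be the set of triples in $X\times Y\times Z$ whose pattern lies in $W$. Applying Lemma~\ref{lem:count} to the $\vvv$-test $X\times Y\times Z$ and summing over $(a,b,c)\in W$, we get
\begin{equation}\label{eq:law}
\big||T_W|-\bx(W)M\big|\le3r^3\delta M\,.
\end{equation}
If $W$ is a $\star$-slice, then $T_W$ is a $\star$-test. Since the pattern of every edge lies in $\ccP$,
\[
|T_{W\cap\ccP}|\ge e(T_W)\ge d|T_W|-\delta M\,.
\]
Together with~\eqref{eq:law} this yields
\[
\bx(W\cap\ccP)\ge d\,\bx(W)-(6r^3+1)\delta\qquad\text{for every $\star$-slice }W.
\]
Now let $\delta\to0$, and let $\bx^*$ be a subsequential limit of the resulting weightings in the compact set $\bbS_\Phi$. Then $\bx^*$ satisfies the right-hand side of~\eqref{eq:closed}, whence $d\le\lambda^\star_\ccP(\bx^*)\le\Lambda^\star_\ccP$.
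\end{proof}

It remains to prove the lemma.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Put $\eps=\delta/3$. Let $\ell$ be given by Ramsey's theorem for $m$ and $q=(\lfloor1/\eps\rfloor+1)^r$, and set $\gamma=\exp(-\ell^2/\eps^2)/(2\ell)$. Fix intervals $I_1<\dots<I_\ell$ in $[n]$, each of size $\lfloor n/\ell\rfloor\ge n/(2\ell)$.

A \emph{box} is a product $K=Y_1\times\dots\times Y_\ell$ of nonempty sets $Y_i\subseteq I_i$. For $i<j$ and $a\in\Phi$, let $f_{ij,a}(K)$ be the average of $\chi_a(v_iv_j)$ over $(v_1,\dots,v_\ell)\in K$. This is the density of the colour $a$ between $Y_i$ and $Y_j$. Let $f(K)$ be the vector of all these numbers, and note that its Euclidean norm satisfies $\|f(K)\|^2\le\ell^2$. From now on, let $K=Y_1\times\dots\times Y_\ell$ be a box maximising
\begin{equation}\label{eq:max}
\|f(K)\|^2+\eps^2\ln|K|\,,
\end{equation}
and let $\bx^{ij}=(f_{ij,a}(K))_{a\in\Phi}\in\bbS_\Phi$.

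\smallskip
\emph{The sets are large.} Comparing $K$ with $K_0=I_1\times\dots\times I_\ell$ gives $\eps^2\ln(|K_0|/|K|)\le\ell^2$. Hence $|Y_i|\ge|I_i|\,|K|/|K_0|\ge\gamma n$ for every $i$.

\smallskip
\emph{All pairs are regular.} Let $i<j$, and let $A\subseteq Y_i$ and $B\subseteq Y_j$ be nonempty. Splitting $Y_i$ along $A$ and $Y_j$ along $B$ partitions $K$ into at most four boxes $K_1,K_2,\dots$, where $K_1$ is the one with factors $A$ and $B$. Put $p_h=|K_h|/|K|$. As $f$ is an average, $f(K)=\sum_hp_hf(K_h)$. This identity, the maximality of $K$, and the inequality $p\ln(1/p)\le1$ give, in turn,
\[
\sum_hp_h\|f(K_h)-f(K)\|^2=\sum_hp_h\big(\|f(K_h)\|^2-\|f(K)\|^2\big)\le\eps^2\sum_hp_h\ln\frac1{p_h}\le4\eps^2.
\]
Since $p_1=|A||B|/(|Y_i||Y_j|)\le1$, it follows that for every colour $a$
\[
\frac1{|Y_i||Y_j|}\Bigg|\sum_{u\in A,\ v\in B}\big(\chi_a(uv)-x^{ij}_a\big)\Bigg|
=p_1\big|f_{ij,a}(K_1)-f_{ij,a}(K)\big|\le2\eps\,.
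\]
Thus $(Y_i,Y_j)$ is $(\bx^{ij},2\eps)$-regular.

\smallskip
\emph{A common weighting.} Label each $ij\in[\ell]^{(2)}$ by $(\lfloor x^{ij}_a/\eps\rfloor)_{a\in\Phi}$. There are at most $q$ labels, so all pairs of some $m$-element set $J\subseteq[\ell]$ have the same label. Let $\bx$ be any one of the weightings $\bx^{ij}$ with $ij\in J^{(2)}$. The others differ from it by at most $\eps$ in each coordinate, so $(Y_i,Y_j)$ is $(\bx,3\eps)$-regular for all $i<j$ in $J$. The sets $Y_i$ with $i\in J$ are as required.
\end{proof}

\begin{remark}\label{rem:oneset}
The equality $\pi_{\vvv}(\cF_\ccP)=\Lambda^{\vvv}_\ccP$ also holds with the definition from Section~\ref{sec:intro}. For the lower bound, the tests $U\times U\times U$ show that a $(d,\eta,\vvv)$-dense $3$-graph is uniformly $(d,\eta)$-dense.

For the upper bound, fix $\delta$ and $m$, and apply Lemma~\ref{lem:key} to a large uniformly $(d,\gamma^3)$-dense $3$-graph satisfying $\ccP$. Let $U$ be the union of independent uniformly random subsets $U_i\subseteq X_i$ of size $s=\lceil\gamma n\rceil$. By~\eqref{eq:law} with $W=\ccP$, the edge density between any three of the sets $X_i$ is at most $\Lambda^{\vvv}_\ccP+3r^3\delta$. At most $m^2s^3$ triples in $U$ have two vertices in the same $U_i$. The expected number of edges spanned by $U$ is therefore at most
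\[
\big(\Lambda^{\vvv}_\ccP+3r^3\delta\big)\tbinom m3s^3+m^2s^3\,.
\]
On the other hand, $U$ always spans at least $d\binom m3s^3-s^3$ edges. Letting $\delta\to0$ and $m\to\infty$ gives $d\le\Lambda^{\vvv}_\ccP$.
\end{remark}

\section{Concluding remarks}\label{sec:remarks}

The upper bound is stated in~\cite[Theorem~5.1]{KSS} in a robust form. This form is a formal consequence of Theorem~\ref{thm:main}, so it need not be carried through the proof.

\begin{cor}\label{cor:robust}
For all $\ccP$, $\star$, and $\nu>0$, there are $\alpha,C,N>0$ with the following property. Let $d\in[0,1]$ and $\eta>0$. If a $(d,\eta,\star)$-dense $3$-graph on $n\ge N$ vertices satisfies $\ccP$ after the deletion of at most $\alpha n^3$ edges, then $d\le\Lambda^\star_\ccP+C\eta+\nu$.
\end{cor}

\begin{proof}
We may assume that $d_0=\Lambda^\star_\ccP+\nu\le1$. As $d_0>\pi_\star(\cF_\ccP)$, there are $\eta_0>0$ and $N$ such that no $(d_0,\eta_0,\star)$-dense $3$-graph on at least $N$ vertices satisfies $\ccP$. Put $\alpha=\eta_0/12$ and $C=2/\eta_0$. If $\eta>\eta_0/2$, then $d\le1<C\eta$. Otherwise, the $3$-graph left after the deletion is $(d,\eta+6\alpha,\star)$-dense with $\eta+6\alpha\le\eta_0$, which forces $d<d_0$.
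\end{proof}

Finally, the appeal to Ramsey's theorem is natural, since Theorem~\ref{thm:main} implies Ramsey's theorem for triangles. Let $\ccP$ consist of all non-constant triples on $r$ colours, so that $\Lambda^{\vvv}_\ccP=1-r^{-2}$. Suppose that $K_\ell$ has an $r$-colouring without a monochromatic triangle. Blowing it up shows that the complete $\ell$-partite $3$-graphs with equal parts satisfy $\ccP$, and these are $(1,3/\ell,\vvv)$-dense. Since $\pi_{\vvv}(\cF_\ccP)<1$, this cannot happen for every $\ell$.

\end{document}
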